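\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vphi}{\varphi}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Our}{\widehat{\mathcal{O}^{\mathrm{ur}}}}
\newcommand{\whR}{\widehat{\mathcal{R}}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}_{\mathrm{tor}}}
\newcommand{\RepG}{\mathrm{Rep}^{\hat{G}}_{\mathrm{tor}}(G)}
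\newcommand{\Mod}[1]{\mathrm{Mod}^{#1,\hat{G}}_{/\mfS_{\infty}}}
\newcommand{\Max}[1]{\mathrm{Max}^{#1,\hat{G}}_{/\mfS_{\infty}}}
\newcommand{\Min}[1]{\mathrm{Min}^{#1,\hat{G}}_{/\mfS_{\infty}}}

\title{Torsion $(\vphi,\hat{G})$-modules as lattices:\\
short proofs of two theorems of Ozeki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki proved that the representations attached to torsion $(\vphi,\hat{G})$-modules are closed under subquotients, sums, tensor products and duals, and that they are classified by maximal objects. We give short proofs of both results, for every prime $p$ and every perfect residue field. First we view a torsion $(\vphi,\hat{G})$-module as a lattice, satisfying two inclusions, in Fontaine's \'etale $\vphi$-module. Secondly, we show that closure under duals is a formal consequence of the other closure properties. Neither Cartier duality nor the theory of \'etale $(\vphi,\hat{G})$-modules is needed.
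\end{abstract}

\tableofcontents

\section{Introduction}

T.~Liu's $(\vphi,\hat{G})$-modules \cite{Li2} describe the Galois stable lattices in semi-stable representations, with no bound on the Hodge--Tate weights. Their torsion version appears in \cite{CL2}. Y.~Ozeki \cite{Oz} studied it systematically, as an approach to the question of which torsion representations are quotients of such lattices. The purpose of this paper is to give short proofs of his two main theorems.

Let $K$ be a complete discrete valuation field of characteristic $0$ with perfect residue field of characteristic $p\ge 2$. Let $e$ be its absolute ramification index and $G$ its absolute Galois group. Write $\Rep(G)$ for the category of continuous representations of $G$ on finite abelian $p$-groups. For $r\in\{0,1,\dots,\infty\}$, the torsion $(\vphi,\hat{G})$-modules of height $r$ form a category $\Mod{r}$, and there is a contravariant functor $\hat{T}\colon\Mod{r}\to\Rep(G)$ (see Section 2). Its essential image for $r=\infty$ is denoted by $\RepG$.

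\begin{theorem}[\cite{Oz}, Theorem 1.1]\label{main1}
The full subcategory $\RepG$ of $\Rep(G)$ is closed under subquotients, direct sums, tensor products and duals. In particular, it is abelian.
\end{theorem}

Different $(\vphi,\hat{G})$-modules may give the same representation. This ambiguity is removed by passing to the full subcategory $\Max{r}$ of maximal objects or, if $r<\infty$, to the full subcategory $\Min{r}$ of minimal objects (see Section 5).

\begin{theorem}[\cite{Oz}, Theorem 1.2 and Section 5.6]\label{main2}
For every $r$, the category $\Max{r}$ is abelian and its objects have finite length. On this category $\hat{T}$ is exact and fully faithful, with essential image closed under subquotients. The inclusion $\Max{r}\subset\Mod{r}$ has a retraction which commutes with $\hat{T}$. If $r<\infty$, all of this also holds for $\Min{r}$.
\end{theorem}

\begin{corollary}\label{cor}
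$(1)$ $\hat{T}$ is an anti-equivalence from $\Max{\infty}$ to $\RepG$.

\noindent
$(2)$ If $er<p-1$, then $\Max{r}=\Mod{r}=\Min{r}$, so that Theorem \ref{main2} applies to $\Mod{r}$ itself.
\end{corollary}

In \cite{Oz}, duals are obtained from a Cartier duality theorem for $(\vphi,\hat{G})$-modules, and subquotients from Liu's integral comparison maps. Theorem \ref{main2} is obtained by developing \'etale $(\vphi,\hat{G})$-modules and then computing kernels, cokernels and images of maximal objects. We replace these steps by three observations.
\begin{enumerate}
\item A torsion $(\vphi,\hat{G})$-module is a representation $V$ together with a lattice $\mfM$ in $D(V)\subset W(\Fr R)\otimes V$ such that
\[
E(u)^r\mfM\subset\mfS\vphi(\mfM)\subset\mfM,\qquad (g-1)\mfM\subset J\mfM\quad(g\in G),
\]
where $J=\vphi^{-1}(I_+)$. All Galois actions are then induced by the one on $V$. The two conditions visibly pass to quotients, sums and products, and a single lemma shows that both pass to subobjects.
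\item Duals require no $p$-adic Hodge theory. On a torsion representation, $g^{-1}$ acts as a positive power of $g$, and this expresses the dual in terms of tensor powers (Lemma \ref{dual}).
\item The greatest lattice is functorial in $V$. Thus $\Max{r}$ is equivalent to a subcategory of $\Rep(G)$ which we already know to be abelian.
\end{enumerate}
Apart from commutative algebra, we use only Fontaine's theorem on \'etale $\vphi$-modules and the basic properties of the ring $\whR$ which underlie Liu's definition. No result of \cite{Oz} is used.

Several ingredients come from earlier work. Maximal and minimal models are due to M.~Raynaud \cite{Ra} for group schemes and to X.~Caruso and Liu \cite{CL1} for Kisin modules. The use of images, intersections and sums, and the d\'evissage in Lemma \ref{key}, are found in \cite{Li1}, \cite{CL1} and \cite{Oz}. The covariant point of view appears in \cite[Section 3.4]{Oz}. Lattices and models of Galois representations in a similar sense appear in \cite{Ca} and \cite[Section 2]{GL}. The comparison of exponents in Lemma \ref{bound} is a known device; see for instance \cite[Section 2]{Mi}, where it is attributed to E.~Hellmann. Lemma \ref{dual} is in the spirit of Burnside's theorem on the tensor powers of a faithful representation. Our contribution is to use that lemma in place of Cartier duality, and to reduce everything else to Lemmas \ref{key} and \ref{bound}.

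When the residue field is finite, H.~Gao and Liu \cite[Section 3]{GL} proved that every torsion representation is a quotient of a crystalline lattice. This gives $\RepG=\Rep(G)$, and hence Theorem \ref{main1}, in that case. Their construction uses the finiteness of the residue field and the classification of semi-stable lattices, and it does not give Theorem \ref{main2}.

The paper is arranged as follows. Section 2 contains the definitions and the quoted results. Section 3 translates $(\vphi,\hat{G})$-modules into lattices. Theorem \ref{main1} is proved in Section 4, and Theorem \ref{main2} and Corollary \ref{cor} in Section 5.

\medskip
\noindent
{\bf Convention.}
Unmarked tensor products are over $\Zp$. For a $\Zp$-algebra $X$ we put $X_\infty=X\otimes\Qp/\Zp$. The dual of $V\in\Rep(G)$ is $V^\vee=\Hom(V,\Qp/\Zp)$. A product $XY$ of two submodules means the additive group generated by the products of their elements.

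\section{Preliminaries}

\subsection{Notation}

Let $k$ be the residue field of $K$. Fix a uniformizer $\pi$, with Eisenstein polynomial $E=E(u)\in W(k)[u]$, and a compatible system $\underline{\pi}=(\pi_n)$ of $p^n$-th roots of $\pi$. Put $K_\infty=\bigcup_n K(\pi_n)$ and
\[
G_\infty=\mathrm{Gal}(\bar K/K_\infty),\qquad
H_\infty=\mathrm{Gal}(\bar K/K_\infty(\mu_{p^\infty})),\qquad
\hat{G}=G/H_\infty .
\]
Let $R=\varprojlim_{x\mapsto x^p}\cO_{\bar K}/p$. It is a perfect valuation ring of rank one, with fraction field $\Fr R$. Put
\[
A=W(\Fr R).
\]
The Frobenius $\vphi$ is bijective on $A$ and on $W(R)$, and commutes with $G$. We embed $\mfS=W(k)[\![u]\!]$ in $W(R)$ by $u\mapsto[\underline{\pi}]$, so that $\vphi(u)=u^p$. Let $\cO\subset A$ be the $p$-adic completion of $\mfS[1/u]$, and $\Our\subset A$ the completion of its maximal unramified extension. The group $G_\infty$ fixes $\cO$.

Liu's ring is $\whR=\mathcal{R}_{K_0}\cap W(R)$, where $\mathcal{R}_{K_0}$ is the $W(k)[1/p]$-subalgebra of $B^+_{\mathrm{cris}}$ defined in \cite[Section 2.2]{Li2}. The ideal $I_+$ is the kernel of the natural map $\whR\to W(\bar k)$. By \cite[Lemma 2.2.1]{Li2}, $\whR$ is a $\vphi$-stable $\mfS$-subalgebra of $W(R)$, both $\whR$ and $I_+$ are $G$-stable, $H_\infty$ fixes $\whR$, and $\whR/I_+=W(k)$. To avoid Frobenius twists, we put
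\[
B=\vphi^{-1}(\whR),\qquad J=\vphi^{-1}(I_+).
\]
Then $B$ is a $\vphi$-stable and $G$-stable $\mfS$-subalgebra of $W(R)$ fixed by $H_\infty$. Moreover $J$ is a $G$-stable ideal of $B$, and $G$ acts trivially on $B/J$.

We call a subgroup $X\subset A$ {\it saturated} if $A/X$ has no $p$-torsion. The rings $\mfS$ and $W(R)$ are saturated, since their reductions $k[\![u]\!]$ and $R$ inject into $\Fr R$. Hence so is $\whR$, the intersection of $W(R)$ with a $\Qp$-vector space. So is $I_+$, because $\whR/I_+$ has no $p$-torsion. Therefore
\begin{equation}\label{sat}
B,\ J\ \text{and}\ \vphi^{-1}(\mfS)\ \text{are saturated $\mfS$-submodules of $A$.}
\end{equation}

\subsection{\'Etale $\vphi$-modules}

A {\it torsion \'etale $\vphi$-module} is an $\cO$-module $M$ of finite length with a $\vphi$-semi-linear endomorphism whose linearization $\cO\otimes_{\vphi,\cO}M\to M$ is bijective. For a torsion representation $V$ of $G_\infty$ or of $G$, put
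\[
V_A=A\otimes V,\qquad D(V)=(\Our\otimes V)^{G_\infty}\subset V_A .
\]
We give $V_A$ the diagonal Galois action and the bijective Frobenius $\vphi\otimes1$. Note that $(V_A)^{\vphi=1}=V$, and that $V\mapsto V_A$ is exact. The map $V_A\to V'_A$ induced by a morphism $f\colon V\to V'$ is again denoted by $f$.

\begin{theorem}[Fontaine \cite{Fo}, A.1.2, with the field of norms \cite{Wi}]\label{Fon}
The functor $D$ is an exact equivalence, compatible with tensor products, from $\Rep(G_\infty)$ to the category of torsion \'etale $\vphi$-modules. The natural map $\Our\otimes_{\cO}D(V)\to\Our\otimes V$ is bijective. In particular, $A\otimes_{\cO}D(V)=V_A$.
\end{theorem}

\subsection{Kisin modules and $(\vphi,\hat{G})$-modules}

Let $r<\infty$. A {\it torsion Kisin module of height $r$} is a finitely generated $\mfS$-module $\mfM$, killed by a power of $p$ and without $u$-torsion, together with a $\vphi$-semi-linear endomorphism $\vphi$ such that
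\[
E^r\mfM\subset\mfM^{\vphi}:=\mfS\vphi(\mfM).
\]
Height $\infty$ means height $r$ for some finite $r$. (In \cite{Oz} the absence of $u$-torsion is replaced by the existence of a two-term finite free resolution. The two conditions are equivalent by the Auslander--Buchsbaum formula.)

\begin{definition}\label{def}
A {\it torsion $(\vphi,\hat{G})$-module $\hat{\mfM}$ of height $r$} is a torsion Kisin module $\mfM$ of height $r$ with a $B$-semi-linear action of $\hat{G}$ on $B\otimes_{\mfS}\mfM$, such that
\begin{enumerate}
\item[(a)] the action commutes with $\vphi\otimes\vphi$, and the induced action of $G$ on $A\otimes_{\mfS}\mfM$ is continuous for the weak topology;
\item[(b)] $G_\infty$ fixes $1\otimes\mfM$;
\item[(c)] $\hat{G}$ acts trivially on $(B/J)\otimes_{\mfS}\mfM$.
\end{enumerate}
A morphism is an $\mfS$-linear map $f$ commuting with $\vphi$ such that $B\otimes f$ commutes with $\hat{G}$. We put
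\[
\hat{T}(\hat{\mfM})=\Hom_{B,\vphi}(B\otimes_{\mfS}\mfM,W(R)_\infty),
\qquad (gh)(x)=g(h(g^{-1}x))\quad(g\in G).
\]
\end{definition}

This is the definition of \cite[Section 2.4]{Oz}, transported by the bijections $\vphi\otimes1\colon B\otimes_{\mfS}\mfM\to\whR\otimes_{\vphi,\mfS}\mfM$ and $\vphi\colon W(R)_\infty\to W(R)_\infty$.

\section{Models of torsion representations}

\subsection{A fundamental property of lattices}

Let $V\in\Rep(G)$. A {\it lattice} in $D(V)$ is a finitely generated $\mfS$-submodule $\mfM$ with $\mfM[1/u]=D(V)$. By Theorem \ref{Fon}, we then have $A\otimes_{\mfS}\mfM=V_A$.

\begin{lemma}\label{key}
Let $\mfM$ be a lattice in $D(V)$, and $X$ a saturated $\mfS$-submodule of $A$.

\noindent
$(1)$ The map $X\otimes_{\mfS}\mfM\to X\mfM\subset V_A$ is an isomorphism onto $X\mfM$.

\noindent
$(2)$ If $U\subset V$ is a subrepresentation, then $\mfM'=\mfM\cap U_A$ is a lattice in $D(U)$, and $X\mfM\cap U_A=X\mfM'$.
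\end{lemma}

\begin{proof}
(1) Filter $\mfM$ by the submodules $\mfM[p^i]$ of elements killed by $p^i$. Multiplication by $p^i$ embeds $\mfM[p^{i+1}]/\mfM[p^i]$ in $\mfM[p]$. So this quotient has no $u$-torsion, and it is free over $\mfS/p=k[\![u]\!]$. Since $\mathrm{Tor}_1^{\mfS}(A/X,\mfS/p)=(A/X)[p]=0$, we get $\mathrm{Tor}_1^{\mfS}(A/X,\mfM)=0$. Hence $X\otimes_{\mfS}\mfM\to A\otimes_{\mfS}\mfM$ is injective.

(2) Let $\mfM''$ be the image of $\mfM$ in $(V/U)_A$. Since $D$ and localization are exact, $\mfM'$ and $\mfM''$ are lattices in $D(U)$ and $D(V/U)$. By (1), the exact sequence $X\otimes_{\mfS}\mfM'\to X\otimes_{\mfS}\mfM\to X\otimes_{\mfS}\mfM''$ reads $X\mfM'\to X\mfM\to X\mfM''$. The kernel of the last map is $X\mfM\cap U_A$.
\end{proof}

Take $X=\vphi^{-1}(\mfS)$. Then $\vphi(X\mfM)=\mfM^{\vphi}$, and $\vphi\otimes1$ identifies $X\otimes_{\mfS}\mfM$ with $\mfS\otimes_{\vphi,\mfS}\mfM$. Thus the lemma includes the statements
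\begin{equation}\label{frob}
\mfS\otimes_{\vphi,\mfS}\mfM\overset{\sim}{\longrightarrow}\mfM^{\vphi},
\qquad \mfM^{\vphi}\cap U_A=(\mfM')^{\vphi}.
\end{equation}

\subsection{Relation with $(\vphi,\hat{G})$-modules}

\begin{definition}
A {\it model of $V$ of height $r<\infty$} is a lattice $\mfM$ in $D(V)$ such that, inside $V_A$,
\begin{enumerate}
\item[(M1)] $E^r\mfM\subset\mfM^{\vphi}\subset\mfM$;
\item[(M2)] $(g-1)\mfM\subset J\mfM$ for all $g\in G$.
\end{enumerate}
A model of height $\infty$ is a model of some finite height. We write $\cC^r$ for the full subcategory of $\Rep(G)$ whose objects have a model of height $r$.
\end{definition}

Consider the pairs $(V,\mfM)$ in which $\mfM$ is a model of $V$ of height $r$. A morphism $(V,\mfM)\to(V',\mfM')$ is a morphism $f\colon V\to V'$ in $\Rep(G)$ with $f(\mfM)\subset\mfM'$.

\begin{proposition}\label{dict}
The category of these pairs is equivalent to $\Mod{r}$. Under this equivalence, $\hat{T}$ becomes the functor $(V,\mfM)\mapsto V^\vee$.
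\end{proposition}

\begin{proof}
{\it The functor.} Let $(V,\mfM)$ be a pair. By (M1), $\mfM$ is a torsion Kisin module of height $r$. By \eqref{sat} and Lemma \ref{key} (1), we have $B\otimes_{\mfS}\mfM=B\mfM\subset V_A$. By (M2), both $B\mfM$ and $J\mfM$ are $G$-stable. The identity
\begin{equation}\label{leib}
g(xy)-xy=(gx-x)\,gy+x\,(gy-y),
\end{equation}
with $x\in B$ and $y\in\mfM$, shows that $G$ acts trivially on $B\mfM/J\mfM$. As $G_\infty$ fixes $\mfM$ and $H_\infty$ fixes $B$, the action on $B\mfM$ factors through $\hat{G}$ and satisfies (b). Condition (a) holds because it holds on $V_A$. So we obtain an object $\hat{\mfM}$ of $\Mod{r}$, functorially in the pair.

{\it Full faithfulness.} By Theorem \ref{Fon}, a morphism of Kisin modules $\mfM\to\mfM'$ is the same as a $G_\infty$-equivariant map $f\colon V\to V'$ with $f(\mfM)\subset\mfM'$. Since $B\mfM$ spans $V_A$ over $A$, the map $f$ commutes with $G$ on $B\mfM$ if and only if it does so on $V_A$, that is, on $V$.

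{\it Essential surjectivity.} Let $\hat{\mfM}\in\Mod{r}$ and put $M=\mfM[1/u]$. The linearization of $\vphi$ on $M$ is surjective because $E\in\cO^\times$, hence bijective by comparison of lengths. So $M\simeq D(V)$ for some $V\in\Rep(G_\infty)$. This identifies $A\otimes_{\mfS}\mfM$ with $V_A$, compatibly with $\vphi$ and, by (b), with $G_\infty$. By (a), the action of $G$ preserves $(V_A)^{\vphi=1}=V$. It is continuous on $V$, which is a finite subset of a Hausdorff space. By semi-linearity, the action on $V_A$ is the diagonal one. Finally (c) gives (M2). Thus $(V,\mfM)$ is a pair which gives rise to $\hat{\mfM}$.

{\it The functor $\hat{T}$.} Extension of scalars gives a natural $G$-equivariant injection
\[
\hat{T}(\hat{\mfM})\hookrightarrow\Hom_{A,\vphi}(V_A,A_\infty)=\Hom(V,(A_\infty)^{\vphi=1})=V^\vee .
\]
To see that it is onto, we must show that every $h\in\Hom_{A,\vphi}(V_A,A_\infty)$ maps $\mfM$ into $W(R)_\infty$ (compare \cite[B.1.8.3]{Fo}). Let $N$ be the image of $h(\mfM)$ in $A_\infty/W(R)_\infty$. Then $N[p]$ is a finitely generated $k[\![u]\!]$-submodule of $(\Fr R)/R$, so the valuations of its non-zero elements are negative and bounded below. But $N[p]$ is stable under $x\mapsto x^p$. Hence $N[p]=0$, and $N=0$.
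\end{proof}

\section{The category of representations with a model}

\subsection{Subquotients, sums and tensor products}

\begin{proposition}\label{ops}
Let $\mfM$ and $\mfN$ be models of $V$ and $V'$, of heights $r$ and $r'$.

\noindent
$(1)$ If $f\colon V\to V''$ is a surjection in $\Rep(G)$, then $f(\mfM)$ is a model of $V''$ of height $r$.

\noindent
$(2)$ If $U\subset V$ is a subrepresentation, then $\mfM\cap U_A$ is a model of $U$ of height $r$.

\noindent
$(3)$ $\mfM\oplus\mfN$ is a model of $V\oplus V'$ of height $\max(r,r')$.

\noindent
$(4)$ The image $\mfM\mfN$ of $\mfM\otimes_{\mfS}\mfN$ in $(V\otimes V')_A$ is a model of $V\otimes V'$ of height $r+r'$.
\end{proposition}

\begin{proof}
We may assume that $r$ and $r'$ are finite. All four modules are lattices, because $D$ is exact and commutes with tensor products. For (1), apply $f$ to the inclusions (M1) and (M2). For (2), intersect them with $U_A$, which is stable under $\vphi$ and $G$, and use \eqref{frob} and Lemma \ref{key} (2) with $X=J$. Assertion (3) is clear. In (4), condition (M1) follows from $(\mfM\mfN)^{\vphi}=\mfM^{\vphi}\mfN^{\vphi}$. Condition (M2) follows from \eqref{leib} with $x\in\mfM$ and $y\in\mfN$, since $gy\in B\mfN$ and $JB=J$.
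\end{proof}

In particular, $\cC^r$ contains $0$ and is closed under subquotients and finite direct sums. So it is abelian, and its inclusion in $\Rep(G)$ is exact.

\subsection{Duals and the proof of Theorem \ref{main1}}

\begin{lemma}\label{dual}
A full subcategory $\cC$ of $\Rep(G)$ which is closed under subquotients, finite direct sums and tensor products is closed under duals.
\end{lemma}

\begin{proof}
Let $V\in\cC$, let $\Lambda=\mathrm{End}_{\Zp}(V)$, and let $\rho\colon G\to\Lambda^\times$ be the action. Make $g\in G$ act on $\Lambda$ by left multiplication by $\rho(g)$. Evaluation at generators $v_1,\dots,v_d$ of $V$ embeds $\Lambda$ equivariantly in $V^{\oplus d}$, so $\Lambda\in\cC$.

As $\Lambda^\times$ is finite, there is an $m\ge1$ with $\rho(g)^m=\rho(g)^{-1}$ for all $g$. Let $U\subset\Lambda^{\otimes m}$ be the subgroup generated by the elements
\[
x_g=\rho(g)\otimes\cdots\otimes\rho(g)\qquad(g\in G).
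\]
Since $g'x_g=x_{g'g}$, it is a subrepresentation, and $U\in\cC$. The multiplication $\mu\colon\Lambda^{\otimes m}\to\Lambda$ sends $x_g$ to $\rho(g)^{-1}$. So, for $\lambda\in V^\vee$, the linear map
\[
U\longrightarrow V^\vee,\qquad x\longmapsto\lambda\circ\mu(x)
\]
sends $x_g$ to $g\lambda$. It is therefore $G$-equivariant, and its image contains $\lambda$. Summing over all $\lambda$, we see that $V^\vee$ is a quotient of a finite direct sum of copies of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{ops}, the abelian category $\cC^\infty$ is closed under subquotients, direct sums and tensor products. By Lemma \ref{dual}, it is closed under duals. By Proposition \ref{dict}, $\RepG$ consists of the duals of the objects of $\cC^\infty$. Hence $\RepG=\cC^\infty$.
\end{proof}

\section{Maximal and minimal objects}

\subsection{Greatest and least models}

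Let $\hat{\mfM}\in\Mod{r}$. Following \cite[Section 5.4]{Oz}, consider the objects $\hat{\mfN}\in\Mod{r}$ such that $\mfN$ is a $\vphi$-submodule of $\mfM[1/u]$ with $\mfN[1/u]=\mfM[1/u]$, and such that $B\otimes_{\mfS}\mfN\to A\otimes_{\mfS}\mfM$ commutes with $G$. (In \cite{Oz} the target is the submodule $A^{H_\infty}\otimes_{\mfS}\mfM$, which gives the same condition.) One calls $\hat{\mfM}$ {\it maximal} (resp.\ {\it minimal}) if it is the greatest (resp.\ least) of these objects for inclusion. If $\hat{\mfM}$ corresponds to $(V,\mfM)$, then by Proposition \ref{dict} these objects are exactly the models of $V$ of height $r$.

\begin{lemma}\label{bound}
Let $\mfM\subset\mfN$ be models of $V$, with $\mfM$ of height $s<\infty$, and let $p^nV=0$.

\noindent
$(1)$ We have $u^{esn}\mfN\subset\mfM$.

\noindent
$(2)$ If $\mfN$ also has height $s$ and $es<p-1$, then $\mfM=\mfN$.
\end{lemma}

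\begin{proof}
For a lattice $\mfL\subset\mfN$, let $a\ge0$ be the least integer such that $u^a$ kills $\mfN/\mfL$. By \eqref{frob},
\[
\mfN^{\vphi}/\mfL^{\vphi}\simeq\mfS\otimes_{\vphi,\mfS}(\mfN/\mfL).
\]
Since $1,u,\dots,u^{p-1}$ is a basis of $\mfS$ over $\vphi(\mfS)$, the least power of $u$ which kills this module is $u^{pa}$. Recall also that $E\equiv u^e\pmod p$.

(1) Take $\mfL=\mfM$. As $u^{esn}\in E^s\mfS+p^n\mfS$, we have
$u^{a+esn}\mfN^{\vphi}\subset u^{esn}\mfM\subset\mfM^{\vphi}$.
Thus $pa\le a+esn$, and $a\le esn$.

(2) Take $\mfL=\mfM+p\mfN$. Then $u^aE^s\mfN^{\vphi}\subset E^s\mfL\subset\mfL^{\vphi}$. Since $p$ kills $\mfN^{\vphi}/\mfL^{\vphi}$, so does $u^{a+es}$. Thus $pa\le a+es$, which forces $a=0$. Hence $\mfN=\mfM+p\mfN$, and $\mfN=\mfM$ because $p^n\mfN=0$.
\end{proof}

\begin{proposition}\label{max}
Every $V\in\cC^r$ has a greatest model $\mfM^+(V)$ of height $r$ and, if $r<\infty$, a least one $\mfM^-(V)$. Every morphism $f\colon V\to V'$ in $\cC^r$ maps $\mfM^{\pm}(V)$ into $\mfM^{\pm}(V')$.
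\end{proposition}

\begin{proof}
Let $\mfM$ and $\mfM'$ be models of $V$ and $V'$ of height $r$. Apply Proposition \ref{ops} to the model $\mfM\oplus\mfM'$, first with the surjection $(f,\mathrm{id})\colon V\oplus V'\to V'$, and then with the graph of $f$, a subrepresentation isomorphic to $V$. We find that
\begin{equation}\label{two}
f(\mfM)+\mfM'\quad\text{and}\quad\mfM\cap f^{-1}(\mfM')
\end{equation}
are models of height $r$ of $V'$ and $V$, respectively. Taking $f=\mathrm{id}$, we see that the models of $V$ of height $r$ are closed under sums and intersections of pairs.

Fix one of them, $\mfM$, of finite height $s$, and let $p^nV=0$. By Lemma \ref{bound} (1), those containing $\mfM$ lie in the noetherian module $u^{-esn}\mfM$. So one of them is maximal for inclusion, and by closure under sums it is the greatest model of height $r$. If $r<\infty$, those contained in $\mfM$ contain $u^{ern}\mfM$, which has finite colength in $\mfM$. So one of them is minimal, and by closure under intersections it is the least.

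The last assertion follows from \eqref{two}, on taking $\mfM$ and $\mfM'$ both greatest or both least.
\end{proof}

\subsection{Proofs of Theorem \ref{main2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main2}]
By Propositions \ref{dict} and \ref{max}, the functor $V\mapsto(V,\mfM^+(V))$ is an equivalence $\cC^r\simeq\Max{r}$. The category $\cC^r$ is abelian, and its objects have finite length because they are finite groups. Under the equivalence, $\hat{T}$ is the exact inclusion $\cC^r\subset\Rep(G)$ followed by $V\mapsto V^\vee$, which is an exact anti-equivalence of $\Rep(G)$. So $\hat{T}$ is exact and fully faithful on $\Max{r}$. Its essential image is closed under subquotients because $\cC^r$ is. The retraction is $(V,\mfM)\mapsto(V,\mfM^+(V))$. For $\Min{r}$, replace $\mfM^+$ by $\mfM^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (1) is the case $r=\infty$ of Theorem \ref{main2}. If $er<p-1$, then Lemma \ref{bound} (2) gives $\mfM^-(V)=\mfM^+(V)$ for all $V\in\cC^r$, which proves (2).
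\end{proof}

\subsection{Some remarks}

\begin{remark}
The proofs use only that $J$ is a saturated $G$-stable ideal of $B$ with $G$ acting trivially on $B/J$. Taking $J=B$ removes condition (c) from Definition \ref{def}. So the same results hold for the weak $(\vphi,\hat{G})$-modules of \cite{Oz}.
\end{remark}

\begin{remark}
Duals do not commute with tensor products in $\Rep(G)$. Let $c\colon G\to\mathbb{F}_p$ be a non-zero continuous homomorphism, and let $V=(\mathbb{Z}/p^2)x\oplus\mathbb{F}_p\,y$ with $gx=x+c(g)y$ and $gy=y$. Then $G$ acts trivially on $V^\vee\otimes\mathbb{F}_p=(V[p])^\vee$, but not on $(V\otimes\mathbb{F}_p)^\vee$. Thus a tensor product formula for $\hat{T}$ does not follow by dualizing the covariant one, as is done at the end of Section 4.2 of the arXiv version of \cite{Oz}. The equality $\RepG=\cC^\infty$ makes such a formula unnecessary.
\end{remark}

\begin{remark}
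Lemma \ref{dual} produces a model of $V^\vee$ of some finite height, which is all that Theorem \ref{main1} requires. We do not reprove the Cartier duality theorem of \cite[Section 3]{Oz}, a separate statement at fixed height.
\end{remark}

\end{document}
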